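\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cstar}{\textrm{C}$^*$}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\AF}{\operatorname{AF}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The failure of Glimm's and Elliott's theorems for limits of $2n$-cycle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we study the operator algebras $\sA=\varinjlim A_k$ of towers
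\[ A_1\subseteq A_2\subseteq A_3\subseteq\cdots \]
of $2n$-cycle algebras, when the inclusions are arbitrary star-extendible embeddings. We show that, for every $n\ge3$, the two basic theorems on AF \cstar-algebras break down for these limits.

First, Glimm's local characterisation is false. There is a separable operator algebra in which each finite set can be approximated from a finite direct sum of $2n$-cycle subalgebras, but which is not the limit of any tower of subalgebras generating finite dimensional \cstar-algebras. The restriction $n\ge3$ is sharp: we prove that the local characterisation does hold for $4$-cycle algebras. Second, Elliott's classification has no analogue. No countable structure, assigned in a Borel way, is a complete isomorphism invariant, even among limits which generate the CAR algebra and whose inclusions are uniformly close to rigid ones.

A $2n$-cycle algebra is an algebra of block matrices whose pattern of nonzero blocks is a polygon with $2n$ alternately directed sides. For $n=3$ the pattern is
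\[ \begin{bmatrix} *&*&&&&*\\ &*\\ &*&*&*\\ &&&*\\ &&&*&*&*\\ &&&&&*\end{bmatrix}. \]
An embedding is rigid if it is a direct sum of multiplicity one embeddings induced by symmetries of the directed polygon.

Rigid limits of $4$-cycle algebras were studied, by means of $K_0$ and the homology group $H_1$, in \cite{Pbook,DP4,Pmat}. For $n\ge3$, Donsig and Power \cite{DP} classified the rigid limits by $K_0$, $H_1$ and a joint scale, in the spirit of Elliott's theorem \cite{Ell}. Power \cite{Pafa} then began a general theory of limits of \textsl{finitely acting} algebras, those which generate finite dimensional \cstar-algebras. He introduced the class LIM of all such limits, the class AFA of algebras locally approximable by finitely acting subalgebras, and the class AFA$_\epsilon$ for which the approximating algebras need only be almost contained in the given one. He left open whether $\mathrm{LIM}=\mathrm{AFA}$ and whether $\mathrm{AFA}=\mathrm{AFA}_\epsilon$.

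The corresponding equalities for \cstar-algebras are due to Glimm \cite{Gli} and Bratteli \cite{Bra}. Heffernan \cite{Hef} proved them for $T_2$-algebras. Haworth \cite{Haw} obtained local characterisations for limits of nest algebras with a fixed number of blocks and, relative to a given masa, for regular limits of digraph algebras. Theorem~\ref{thm:glimm} answers both of Power's questions in the negative. Corollary~\ref{cor:trees} shows that, for bipartite digraphs without $4$-cycles, Glimm's theorem holds exactly when $H_1$ vanishes. For perturbationally stable building blocks, Power also gave complete invariants in the form of metrized modules. Theorem~\ref{thm:turb} shows that for cycle algebras one cannot hope for countable invariants.

Our main tool is a self-adjoint matrix $w$, the winding operator, attached to each unital embedding of $2n$-cycle algebras with $n\ge3$. Its trace is the induced map on $H_1$, it is multiplicative under composition, and the embedding is rigid exactly when $w^2=1$. The decisive fact is that $w^2$ is always central. This hidden commutation relation lets an index obstruction, of the kind found by Davidson \cite{Dav85} and Choi \cite{Choi} for almost commuting matrices, act on cycle algebras. So although the higher cycles are the easier ones for rigid embeddings, it is the $4$-cycle that is stable under general perturbations.

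There are precedents among \cstar-algebras. Dadarlat and Eilers \cite{DE} showed that approximate homogeneity is not a local property, and Farah, Toms and T\"ornquist \cite{FTT} applied Hjorth's turbulence \cite{Hjo} to the isomorphism of nuclear \cstar-algebras. Our use of property (T) to separate matrix representations follows an idea found in \cite{Voi,Pis}.

\textbf{Organisation}.
Section 2 describes embeddings by arrays of projections, introduces the winding operator and constructs deformations of rigid embeddings. Section 3 compares two towers with the same limit. Section 4 settles the local characterisation problem, and Section 5, which is independent of it, treats classification.

\section{Embeddings of cycle algebras}

An operator algebra $A$ is always given inside the \cstar-algebra $C^*(A)$ which it generates. All embeddings and isomorphisms are \textsl{star-extendible}, that is, they extend to $*$-homomorphisms of these \cstar-algebras. We write $X\subseteq_\delta Y$ if each contraction in $X$ is within $\delta$ of $Y$.

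We use the standard perturbation facts of \cite[Chapter III]{Dav96}. A finite family of almost orthogonal almost projections is close to a family of orthogonal projections, and two close families of orthogonal projections are conjugate by a unitary near $1$. Also (Glimm's lemma), if the matrix units of a finite dimensional \cstar-algebra $F$ are close enough to a \cstar-algebra $G$, then $uFu^*\subseteq G$ for a unitary $u$ near $1$, which may be chosen to commute with a given \cstar-subalgebra of $F\cap G$.

Fix $n\ge2$ and let $P=\bZ/2n\bZ$. Write $s\preceq t$ if $s=t$, or if $s$ is even and $t=s\pm1$. A \textsl{partition} in a unital \cstar-algebra $F$ is a family $Q=(Q_s)_{s\in P}$ of projections with sum $1$. Put
\[ A(F,Q)=\{x\in F: Q_sxQ_t=0\text{ unless }s\preceq t\}. \]
This is the range of the idempotent map $\Pi_Q(x)=\sum_{s\preceq t}Q_sxQ_t$. Call $Q$ \textsl{full} if each $Q_s$ generates $F$ as an ideal; then $C^*(A(F,Q))=F$. The class $\sC_n$ of \textsl{$2n$-cycle algebras} consists of the algebras $A(F,Q)$ with $Q$ full and $F$ a matrix algebra. Allowing any finite dimensional $F$ gives the class $\tilde\sC_n$ of their finite direct sums. Let $E=A(M_{2n},(e_{ss}))$.

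An \textsl{array} in a unital \cstar-algebra is a family $\rho=(\rho_{st})_{s,t\in P}$ in which each row $(\rho_{st})_t$ is a partition. Its \textsl{defect} is
\[ \df\rho=\max\{\|\rho_{st}\rho_{s't'}\|: s\preceq s',\ t\not\preceq t'\}, \]
and $\rho$ is \textsl{monotone} if $\df\rho=0$. This is the order theoretic form of a quantum graph homomorphism \cite{MR,OP}. An order preserving map $g:P\to P$ gives the scalar monotone array $(\delta_{g(s),t})$. We write $\iota$ for the array of the identity map. Define
\[ (Q*\rho)_t=\sum_sQ_s\otimes\rho_{st},\qquad (\rho*\sigma)_{su}=\sum_t\rho_{st}\otimes\sigma_{tu}. \]
These products are associative, and $\df(\rho*\sigma)=O(\df\rho+\df\sigma)$. For $x\in Q_sFQ_{s'}$ we have
\begin{equation}\label{eq:basic}
(Q*\rho)_t\,(x\otimes1)\,(Q*\rho)_{t'}=x\otimes\rho_{st}\rho_{s't'}.
\end{equation}
Hence, if $\rho$ is an array in $C$, then $A(F,Q)\otimes1\subseteq_\delta A(F\otimes C,Q*\rho)$ with $\delta=O(\df\rho)$. Conversely, when $Q$ is full, such a near inclusion forces $\df\rho\le\delta$. The next lemma shows that there are essentially no other near inclusions.

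\begin{lma}\label{lma:arrays}
For each $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$ and $n$, with the following property. Let $F\subseteq G$ be finite dimensional \cstar-algebras with full partitions $Q$ and $Q'$, such that $A(F,Q)\subseteq_\delta A(G,Q')$. Let $e$ be the unit of $F$, and let $Z$ be the commutant of $F$ in $eGe$. Then there are a partition $Q''$ in $G$, within $\epsilon$ of $Q'$ and commuting with $e$, and an array $\rho$ in $Z$ with $\df\rho<\epsilon$, such that $eQ''_t=\sum_sQ_s\rho_{st}$. For an exact inclusion we may take $Q''=Q'$ and $\rho$ monotone.
\end{lma}

\begin{proof}
Let $D=\sum_sQ_sFQ_s$. If $u$ is a unitary of $D$, then both $u$ and $u^*$ are within $\delta$ of $A(G,Q')$, so $\|Q'_tuQ'_{t'}\|\le\delta$ for $t\ne t'$. Averaging over the unitary group of $D+\bC(1-e)$ therefore moves each $Q'_t$ by $O(\delta)$. So the commutant of $D$ in $G$ contains a partition $Q''$ close to $Q'$.

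The commutant of $D$ in $eGe$ is $\sum_sQ_sZ$, and $z\mapsto Q_sz$ is injective on $Z$ because $Q_s$ is full. This defines $\rho$. If $s\preceq s'$, choose $x\in Q_sFQ_{s'}$ with norm one in each summand of $F$. Then $\|\rho_{st}\rho_{s't'}\|=\|Q''_txQ''_{t'}\|$, which is small if $t\not\preceq t'$. When $\delta=0$ no perturbation is needed.
\end{proof}

Thus a unital embedding of cycle algebras is described by a monotone array of matrices, and composition corresponds to $*$. The embedding is \textsl{rigid}, in the sense of \cite{DP}, when its array is a direct sum of arrays of automorphisms of $P$. The induced map on $K_0$ is given by the integers $\rank\rho_{st}$.

Let $\sO$ be the universal \cstar-algebra generated by a monotone array. We identify monotone arrays with representations of $\sO$. For any array $\rho$ and any polynomial $x$ in the generators, $\rho(x)$ denotes the value of $x$ at $\rho$. A \textsl{twist} of $\rho$ is an array $(\rho_{g(s),g'(t)})$, where $g,g'$ are automorphisms of $P$. Twisting defines a finite group of automorphisms of $\sO$.

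\subsection{The Winding Operator}

For the rest of this section, and in the next, $n\ge3$. For an array $\rho$, put
\[ J_{st}=\rho_{s,t}\,\rho_{s+1,t+1}-\rho_{s,t+1}\,\rho_{s+1,t},\qquad w(\rho)=\frac1{2n}\sum_{s,t}J_{st}. \]
For the array of a map $g$, the number $w$ is the degree of $g$ as a map of the polygon. We also write $w$ for the corresponding element of $\sO$. The first assertion below is the array form of \cite[Lemma 2.1]{DP}.

\begin{lma}\label{lma:wind}
Let $\rho$ and $\sigma$ be monotone arrays, and let $w=w(\rho)$.
\begin{enumerate}
\item Consecutive rows of $\rho$ commute, $w$ is a self-adjoint contraction, and $w=\sum_sJ_{st}$ for each $t$. Twisting changes $w$ at most by a sign.
\item $w(\rho*\sigma)=w(\rho)\otimes w(\sigma)$.
\item Suppose $\rho$ acts on a Hilbert space, $w\xi=\pm\xi$ and $\eta=\rho_{0t}\xi\ne0$. Then there is an automorphism $g$ of $P$ with $\rho_{s,g(s)}\eta=\eta$ for all $s$.
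\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $s\preceq s'$ and $t\ne u$. In the identity $\sum_{t'}\rho_{st}\rho_{s't'}\rho_{su}=0$, a term can be nonzero only if $t'$ is a common upper bound of $t$ and $u$. As $n\ge3$, there is at most one such $t'$. So every term vanishes, and the two rows commute.

The products $\rho_{st}\rho_{s+1,t'}$, for fixed $s$, are therefore orthogonal projections with sum $1$. They vanish unless $t'-t\in\{0,\pm1\}$. Hence $D_s=\sum_tJ_{st}$ is a self-adjoint contraction, and so is the average $w$ of the $D_s$. Also
\[ \rho_{s+1,t}-\rho_{st}=J_{s,t-1}-J_{st}, \]
and summing over $s$ shows that $\sum_sJ_{st}$ is independent of $t$. A rotation of either index fixes $w$, and a reflection changes its sign.

(2) Expanding, and using (1), gives $J_{su}(\rho*\sigma)=\sum_tJ_{st}(\rho)\otimes J_{tu}(\sigma)$. Now sum over $s$ and apply (1) to each factor.

(3) If $w\xi=\xi$, then $D_s\xi=\xi$ for all $s$, that is, $\xi=\sum_t\rho_{st}\rho_{s+1,t+1}\xi$. So $\rho_{st}\xi=\rho_{s+1,t+1}\xi$ for all $s,t$, and we may take $g(s)=t+s$. This bijection preserves order because $\rho$ is monotone. If $w\xi=-\xi$, we obtain $g(s)=t-s$ in the same way.
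\end{proof}

By (3), a unital embedding is rigid if and only if $w^2=1$. By (1), $\Tr w$ is an integer. For a rigid embedding it is the number of rotations less the number of reflections, which is the map on $H_1=\bZ$ used in \cite{DP}. We take $\Tr w$ as the induced map on $H_1$ in general.

\begin{thm}\label{thm:central}
The element $w^2$ is central in $\sO$.
\end{thm}

\begin{proof}
Let $\rho$ be a monotone array, and represent $P$ by $0,\dots,2n-1$. Put $c(2n-1,0)=1$, $c(0,2n-1)=-1$, and $c(t,t')=0$ otherwise. Then $J_s:=J_{s,2n-1}=\sum c(t,t')\rho_{st}\rho_{s+1,t'}$. For real $\theta$, consider the unitary
\[ W(\theta)=e^{i\theta J_0}e^{i\theta J_1}\cdots e^{i\theta J_{2n-1}}
=\sum e^{i\theta c}\,\rho_{0,t_0}\,\rho_{1,t_1}\cdots\rho_{2n-1,t_{2n-1}}\,\rho_{0,t_{2n}}. \]
Here the sum is over walks $t_0,\dots,t_{2n}$ in $P$ with steps $0,\pm1$, and $c=\sum_sc(t_s,t_{s+1})$.

The steps of such a walk have sum $t_{2n}-t_0+2nc$, and this has modulus at most $2n$. Hence $|c|\le1$. Moreover $c=1$ forces $t_{2n}\le t_0$, and $c=-1$ forces $t_{2n}\ge t_0$. Let $Y_\pm$ be the sum of the products with $c=\pm1$. Then $Y_+$ and $Y_-^*$ are block lower triangular with respect to row $0$. Since $W(0)=1$,
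\[ W(\theta)=1+(e^{i\theta}-1)Y_++(e^{-i\theta}-1)Y_-. \]
Differentiating at $0$ gives $w=Y_+-Y_-$. As $w=w^*$, the operator $Y_++Y_-^*$ is self-adjoint. Being triangular, it commutes with row $0$. Finally, the coefficient of $\theta^2$ in $W^*W=1$ gives
\[ w^2=\operatorname{Re}(Y_++Y_-)=Y_++Y_-^*. \]
The product defining $W$ may equally be started at any other row, so $w^2$ commutes with every row.
\end{proof}

The next lemma shows that $w^2$ can vary continuously, and that the array can encode an arbitrary operator commuting with it.

\begin{lma}\label{lma:family}
Let $C$ be a unital \cstar-algebra and $X\in C$. Let $h\in C$ be self-adjoint, commuting with $X$, with spectrum in $(0,1]$. There is a monotone array $\rho[X,h]$ in $M_6(C)$ with the following properties.
\begin{enumerate}
\item Its winding operator satisfies $w^2=1\otimes h$.
\item If $\|h\|<1$, its entries generate $M_6(C^*(1,X,h))$.
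\item The construction commutes with unital $*$-homomorphisms. For scalar $\lambda$, the map $\lambda\mapsto\rho[X,\lambda]$ is continuous on $(0,1]$ and smooth on $(0,1)$.
\end{enumerate}
\end{lma}

\begin{proof}
In $M_3(C)$, let $p_1,p_2,p_3$ be the diagonal matrix units, and let $q_1$ be the projection with all entries $1/3$. Identify the corner of $1-q_1$ with $M_2(C)$ by a scalar change of basis. Let $q_2$ be the graph projection of $X$ in this corner, and put $q_3=1-q_1-q_2$. Set $p_i=q_i=0$ for $3<i\le n$. All these projections commute with $h$.

Represent $M_3(C)$ faithfully on $K$, put $c=(1-h)^{1/2}$ and $d=h^{1/2}$, and define isometries $K\to K\oplus K$ by
\[ R=\begin{bmatrix}1\\0\end{bmatrix},\quad R'=\begin{bmatrix}0\\1\end{bmatrix},\quad
L=\begin{bmatrix}c\\d\end{bmatrix},\quad L'=\begin{bmatrix}d\\-c\end{bmatrix}. \]
The pairs $R,R'$ and $L,L'$ have orthogonal complementary ranges, and
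\begin{equation}\label{eq:rot}
L=Rc+R'd,\quad R=Lc+L'd,\quad R'=Ld-L'c,\quad L'=Rd-R'c.
\end{equation}

Let $(Y,Z)$ be either $(R,L)$ or $(L',R')$. In both cases the matrix $[Y\ Z]$ is invertible in $M_6(C)$. For $0\le i,j\le n$, let $V(i,j)$ be the projection onto
\[ Y(p_1+\dots+p_i)K+Z(q_1+\dots+q_j)K. \]
This space is the range of an idempotent $f$, obtained by conjugating a projection by $[Y\ Z]$. So $V(i,j)=f(f+f^*-1)^{-1}$ lies in $M_6(C)$, and this formula will give (3).

Direct the edges of the grid $\{0,\dots,n\}^2$ upwards and to the right, and label each edge by the increment of $V$ along it. The labels are projections. Since $d$ is invertible and commutes with the $p_i$ and $q_j$, (\ref{eq:rot}) shows that the boundary labels are
\[ \begin{array}{c|cccc}
(Y,Z)&\text{bottom}&\text{top}&\text{left}&\text{right}\\ \hline
(R,L)&Rp_iR^*&L'p_iL'^*&Lq_jL^*&R'q_jR'^*\\
(L',R')&L'p_iL'^*&Rp_iR^*&R'q_jR'^*&Lq_jL^*
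\end{array} \]
So the two labelled squares tile the plane like a chessboard, with the first one on $[0,n]^2$. We obtain a labelling of the edges of $\bZ^2$ with periods $(n,n)$ and $(-n,n)$.

For the unit cell with lower left corner $(i,j)$, the bottom and right labels have the same sum as the left and top labels. This sum is a projection, $\gamma(i,j)$. It follows that the signed sum of the labels along a path depends only on its endpoints. For a period $v$, the sum from $x$ to $x+v$ is then independent of $x$. Computing in the first square, it equals $1$ for $v=(n,n)$ and $LL^*-RR^*$ for $v=(-n,n)$.

Define
\[ \rho_{i-j,\,i+j}=\gamma(i,j), \]
with indices modulo $2n$, and put $\rho_{st}=0$ if $s-t$ is odd. This is well defined by periodicity. A row consists of the cells $(i+k,j+k)$, $0\le k<n$. Its sum is the sum along a staircase from $(i,j)$ to $(i+n,j+n)$, which is $1$. So $\rho$ is an array.

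The cell of $\rho_{st}$ shares its bottom edge with the cell of $\rho_{s+1,t-1}$, and its right edge with that of $\rho_{s+1,t+1}$. Hence $\rho_{st}\rho_{s+1,t'}$ is the bottom label if $t'=t-1$, the right label if $t'=t+1$, and zero otherwise. Since $\rho$ also respects parity, it is monotone. Moreover $\sum_sJ_{st}$ is the signed sum along a staircase going alternately up and left through the period $(-n,n)$. Thus
\[ w=LL^*-RR^*=\begin{bmatrix}-h&cd\\ cd&h\end{bmatrix},\qquad w^2=1\otimes h. \]

For (2), the \cstar-algebra generated contains $h$ and all the labels, in particular $Rp_iR^*$ and $Lq_jL^*$. Now $c$ and $d$ are invertible and $RR^*LL^*(1-RR^*)=cd\,RR'^*$. So it contains the $2\times2$ matrix units, and hence the $p_i$ and $q_j$. The elements $3p_iq_1p_j$ are the $3\times3$ matrix units. Finally $X$ is recovered from the entries $(1+X^*X)^{-1}$ and $X(1+X^*X)^{-1}$ of its graph projection.
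\end{proof}

\section{Approximate Towers}

A sequence of arrays $\rho^k$ in algebras $C_k$, with defects tending to $0$, defines a monotone array in $\prod C_k/\bigoplus C_k$ and in every ultraproduct. In particular $x\mapsto\limsup_k\|\rho^k(x)\|$ extends from polynomials to a \cstar-seminorm on $\sO$. The same observation gives an approximate form of Lemma~\ref{lma:wind}.

\begin{lma}\label{lma:approx}
For each $\epsilon>0$ there is $\delta>0$ such that the following hold for all arrays of matrices $\alpha,\beta$ with defects less than $\delta$.
\begin{enumerate}
\item $\|w(\alpha)\|<1+\epsilon$ and $\|w(\alpha*\beta)-w(\alpha)\otimes w(\beta)\|<\epsilon$.
\item If $\|w(\alpha)\|>1-\delta$, there are a unit vector $\eta$ and an automorphism $g$ of $P$ with $\|\alpha_{s,g(s)}\eta-\eta\|<\epsilon$ for all $s$.
\end{enumerate}
\end{lma}

\begin{proof}
Otherwise, take an ultraproduct of counterexamples with $\delta\to0$ and apply Lemma~\ref{lma:wind}. For (1), note that the proof of multiplicativity uses only that $\alpha\otimes1$ and $1\otimes\beta$ commute. For (2), the limiting operator $w$ is self-adjoint and attains its norm $1$ on the ultraproduct Hilbert space, so it has $1$ or $-1$ as an eigenvalue.
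\end{proof}

An \textsl{approximate tower} is given by a matrix algebra $F_1$ with a partition $Q^1$, and arrays $\rho^k$ in $M_{r_k}$ with $\sum_k\df\rho^k<\infty$. We put
\[ F_{k+1}=F_k\otimes M_{r_k},\quad Q^{k+1}=Q^k*\rho^k,\quad A_k=A(F_k,Q^k),\quad \rho^{k,l}=\rho^k*\dots*\rho^{l-1}, \]
and require each $Q^k$ to be full. Let $B$ be the UHF algebra $\varinjlim F_k$. The \textsl{limit} of the approximate tower is the closed algebra
\[ \sA=\{x\in B:\operatorname{dist}(x,A_k)\to0\}. \]
By (\ref{eq:basic}), a contraction in $A_k$ can be moved successively into $A_{k+1},A_{k+2},\dots$ with summable errors. So there is a decreasing sequence $\epsilon_k=O(\sum_{j\ge k}\df\rho^j)$ with
\begin{equation}\label{eq:tails}
A_k\subseteq_{\epsilon_k}\sA,\qquad A_k\subseteq_{\epsilon_k}A_l,\qquad \df\rho^{k,l}\le\epsilon_k\qquad(l>k).
\end{equation}
When the $\rho^k$ are monotone we have an ordinary unital tower, and $\sA$ is its closed union.

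Call the approximate tower \textsl{winding} if $\liminf_k\inf_{l>k}\|w(\rho^{k,l})\|\ge1$. This holds if each $\rho^k$ has $\iota$ as a direct summand.

\begin{thm}\label{thm:compare}
Let $(\rho^k)$ and $(\sigma^k)$ be approximate towers with limits $\sA\subseteq B$ and $\sA'\subseteq B'$. Suppose that a $*$-isomorphism $B\to B'$ carries $\sA$ onto $\sA'$, and that $(\rho^k)$ is winding. Then $(\sigma^k)$ is winding. Moreover, given $\epsilon>0$ and $k_0$, there is $i_0$ with the following property. Whenever $j>i\ge i_0$, there are $l>k\ge k_0$, a twist $\tau$ of $\sigma^{i,j}$ and an isometry $T$ such that
\[ \|\rho^{k,l}_{st}\,T-T\tau_{st}\|<\epsilon\qquad(s,t\in P). \]
\end{thm}

\begin{proof}
Identify $B'$ with $B$, and use primes for the data of the second tower. Let $\delta>0$. The word ``small'' and the sign $\approx$ refer to bounds which depend only on $\delta$ and $n$ and tend to $0$ with $\delta$.

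Choose $k\ge k_0$ with $\epsilon_k<\delta$ and $\|w(\rho^{k,l})\|>1-\delta$ for all $l>k$. For all large $i$ we have $\epsilon'_i<\delta$ and, by compactness of the unit ball, $A_k\subseteq_{2\delta}A'_i$. For large $i$ there is also a unitary $u$ with $\|u-1\|<\delta$ and $F_k\subseteq uF'_iu^*$. Fix such an $i$ and any $j>i$. For large $l$ we have $A'_j\subseteq_{2\delta}A_l$, and there is a unitary $v$ commuting with $F_k$, with $\|v-1\|<\delta$ and $vuF'_ju^*v^*\subseteq F_l$.

Conjugate the $i$th and $j$th stages of the second tower by $vu$. The near inclusions survive with constants $O(\delta)$, and now
\[ F_k\subseteq F'_i\subseteq F'_j\subseteq F_l. \]
Thus $F_l$ is the tensor product of $F_k$ and three relative commutants, the middle one containing $\sigma^{i,j}$. Lemma~\ref{lma:arrays} gives arrays $\alpha,\beta$ of small defect in the other two, with $Q'^i\approx Q^k*\alpha$ and $Q^l\approx Q'^j*\beta$. Since $Q^l=Q^k*\rho^{k,l}$ and each $Q^k_s$ is nonzero,
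\begin{equation}\label{eq:factor}
\rho^{k,l}\approx\alpha*\sigma^{i,j}*\beta.
\end{equation}

By Lemma~\ref{lma:approx}(1), each of $w(\alpha)$, $w(\sigma^{i,j})$ and $w(\beta)$ has norm close to $1$. As $\delta$ was arbitrary, $(\sigma^k)$ is winding. By Lemma~\ref{lma:approx}(2), there are unit vectors $\xi,\eta$ and automorphisms $g,g'$ with $\alpha_{st}\xi\approx\delta_{g(s),t}\,\xi$ and $\beta_{st}\eta\approx\delta_{s,g'(t)}\,\eta$. Put $T\zeta=\xi\otimes\zeta\otimes\eta$. Then (\ref{eq:factor}) gives $\rho^{k,l}_{st}T\approx T\sigma^{i,j}_{g(s),g'(t)}$.
\end{proof}

\section{Stability and Local Characterisation}

We recall the classes of \cite[Section 2]{Pafa}. Let $\sE$ be a class of finitely acting algebras, closed under isomorphism, and let $\sA$ be a separable closed operator algebra.
\begin{itemize}
\item $\sA\in\Lim(\sE)$ if $\sA$ is the closed union of a tower of subalgebras in $\sE$.
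\item $\sA\in\AF(\sE)$ if, for every $\delta>0$, each finite subset of $\sA$ is within $\delta$ of a subalgebra $A\subseteq\sA$ with $A\in\sE$.
\item $\sA\in\AF(\sE)_\epsilon$ if the same holds with $A\subseteq\sA$ weakened to $A\subseteq C^*(\sA)$ and $A\subseteq_\delta\sA$.
\end{itemize}
When $\sE$ consists of all finitely acting algebras, these classes are LIM, AFA and AFA$_\epsilon$. We begin with the $4$-cycle.

\begin{lma}\label{lma:four}
Let $n=2$. For each $\epsilon>0$ there is $\delta>0$ such that any array of defect at most $\delta$ in a finite dimensional \cstar-algebra is within $\epsilon$ of a monotone array in that algebra.
\end{lma}

\begin{proof}
Write $\equiv$ for congruence modulo $2$. Every even point lies below every odd point. So an array is monotone exactly when $\rho_{st}\le\rho_{s't}$ whenever $s\not\equiv t\equiv s'$.

Let $\df\rho\le\delta$ and put $k_t=\sum_{s\not\equiv t}\rho_{st}$. Then $\|(1-\rho_{s't})k_t\|\le6\delta$ for $s'\equiv t$. Also $\|k_tk_{t'}\|=O(\delta)$ for $t\ne t'$. This follows from the previous estimate if $t\equiv t'$, and directly from the definition of the defect otherwise. Let $e_t$ be the spectral projection of $k_t$ for $[\delta^{1/3},\infty)$. For $s\not\equiv t\equiv s'$ and $t'\ne t$ we obtain
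\[ \|(1-e_t)\rho_{st}\|\le\delta^{1/6},\qquad\|(1-\rho_{s't})e_t\|\le6\delta^{2/3},\qquad\|e_te_{t'}\|=O(\delta^{1/3}). \]
After a small perturbation we may assume that the $e_t$ are orthogonal.

Fix $s$. For $t\not\equiv s$, choose a projection $\rho'_{st}\le e_t$ close to $\rho_{st}$. The two elements $\rho_{st}-e_t$ with $t\equiv s$ are almost projections, and their sum is close to the projection
\[ r=1-\sum_{t\not\equiv s}\rho'_{st}-\sum_{t\equiv s}e_t. \]
Replace them by nearby projections $r_t$ with sum $r$, and put $\rho'_{st}=e_t+r_t$ for $t\equiv s$. Then $\rho'$ is an array close to $\rho$, and $\rho'_{st}\le e_t\le\rho'_{s't}$ whenever $s\not\equiv t\equiv s'$.
\end{proof}

For $n\ge3$ we use an obstruction coming from the unilateral shift $S$. Fix numbers $a,b$ with $0<b^2<a<b<1$.

\begin{lma}\label{lma:shift}
There is a unital AF algebra $C$ containing a partial isometry $X$ and a self-adjoint element $h$, commuting with $X$, such that $a\le h\le b$ and
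\[ XX^*\ne1,\qquad(h-a)(1-XX^*)=0,\qquad(h-b)(1-X^*X)=0. \]
\end{lma}

\begin{proof}
Let $N=U|N|$ be a normal operator on a separable Hilbert space with spectrum $\{\zeta:a\le|\zeta|\le b\}$. The operators $X=S\oplus S^*\oplus U$ and $h=a\oplus b\oplus|N|$ satisfy the relations. The operator $hX$ is essentially normal, its essential spectrum is this annulus, and its index vanishes off the annulus. By the theorems of Brown, Douglas and Fillmore and of Berg \cite[Chapters IX and II]{Dav96}, an essentially normal operator whose indices all vanish is a diagonal operator plus a compact one.

The diagonal operator lies in a unital \cstar-algebra generated by countably many diagonal projections. Adding the compact operators gives an AF algebra $C$ containing $hX$. As $h-|hX|$ is compact, $C$ contains $h$, and hence $X$.
\end{proof}

Let $\mu=\rho[X,h]$, a monotone array in $M_6(C)$. Choose a continuous $f:[0,1]\to[0,1]$ which is $1$ on $[a,b]$ and $0$ on $[0,b^2]\cup\{1\}$, and put $z=f(w^2)\in\sO$. Then $z$ is central and fixed by twists, $\mu(z)=1$ and $\iota(z)=0$.

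\begin{lma}\label{lma:obstruct}
Let $n\ge3$. There is no sequence of monotone arrays of matrices $\tau^k$ such that $\|\tau^k(zx)\|\to\|\mu(x)\|$ for all $x\in\sO$.
\end{lma}

\begin{proof}
Suppose there is. By Lemma~\ref{lma:family}(2), $\mu(y)=1\otimes X$ for some $y\in\sO$. For large $k$, the array $\tau^k$ has an irreducible summand $\pi_k$ with $\|\pi_k(z(1-yy^*))\|\ge1/2$. By Theorem~\ref{thm:central}, $\pi_k(w^2)=\lambda_k$ and $\pi_k(z)$ are scalars. Since $\pi_k(y)$ is a square matrix, $\pi_k(yy^*)$ and $\pi_k(y^*y)$ are unitarily equivalent, and so $\|\pi_k(z(1-y^*y))\|\ge1/2$ as well. But $\mu$ annihilates both $(w^2-a)(1-yy^*)$ and $(w^2-b)(1-y^*y)$. Hence $\lambda_k\to a$ and $\lambda_k\to b$, a contradiction.
\end{proof}

\begin{thm}\label{thm:glimm}
For $4$-cycle algebras, $\Lim(\sE)=\AF(\sE)=\AF(\sE)_\epsilon$ when $\sE$ is $\sC_2$ or $\tilde\sC_2$. For each $n\ge3$ there are unital operator algebras $\sA_1,\sA_2,\sA_3$ such that
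\begin{enumerate}
\item $\sA_1$ belongs to $\AF(\tilde\sC_n)$ but not to $\mathrm{LIM}$;
\item $\sA_2$ belongs to $\AF(\tilde\sC_n)_\epsilon$ but not to $\mathrm{AFA}$;
\item $\sA_3$ generates the CAR algebra, and belongs to $\AF(\sC_n)_\epsilon$ but not to $\Lim(\sC_n)$.
\end{enumerate}
In particular, $\mathrm{LIM}\subsetneq\mathrm{AFA}\subsetneq\mathrm{AFA}_\epsilon$.
\end{thm}

\begin{proof}
\textit{The case $n=2$.} In the situation of Lemma~\ref{lma:arrays}, replace $\rho$ by a nearby monotone array $\rho'$ in $Z$. The partition $(\sum_sQ_s\rho'_{st}+(1-e)Q''_t)_t$ is close to $Q'$, and its algebra contains $A(F,Q)$. So $uA(F,Q)u^*\subseteq A(G,Q')$ for a unitary $u$ near $1$. Choose $\delta_k\le2^{-k}$ so that $\delta=\delta_k$ gives $\|u-1\|<2^{-k}$, whatever the algebras.

Let $\sA\in\AF(\sE)_\epsilon$. Choose inductively $A_k\subseteq C^*(\sA)$ in $\sE$, within $1/k$ of the first $k$ terms of a dense sequence in $\sA$, with
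\[ A_k\subseteq_{\delta_k/2}\sA,\qquad A_k\subseteq_{\delta_k}A_{k+1},\qquad C^*(A_k)\subseteq C^*(A_{k+1}). \]
The last condition can be arranged by Glimm's lemma, since the matrix units of $C^*(A_k)$ are limits of $*$-polynomials in elements of $\sA$. Take unitaries $u_k$ in the unitisation with $\|u_k-1\|<2^{-k}$ and $u_kA_ku_k^*\subseteq A_{k+1}$, and let $v_k=\lim_lu_l\cdots u_k$. The algebras $v_kA_kv_k^*$ increase. They lie in $\sA$ because $\delta_l\to0$, and their union is dense because $v_k\to1$.

\medskip
\textit{Two observations for $n\ge3$.} Regard $\tilde\mu=\mu\oplus\iota$ as an array in $M_7(C)$. Let $D=M_{2n}\otimes M_7(C)$ and $Q_t=\sum_se_{ss}\otimes\tilde\mu_{st}$. The summand $\iota$ makes $Q$ full, and $E\otimes1\subseteq A(D,Q)$.

\smallskip
(a) \textit{There do not exist partitions $Q^k\to Q$ in $D$ and unital $*$-homomorphisms $\phi_k:M_{2n}\to D$, with $\phi_k(x)\to x\otimes1$, such that $\phi_k(E)\subseteq A(D,Q^k)$ and $C^*(\phi_k(M_{2n}),Q^k)$ is finite dimensional for all large $k$.}

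Indeed, $Q^k$ would commute with the projections $\phi_k(e_{ss})$. By (\ref{eq:basic}), the elements
\[ \tau^k_{st}=\sum_r\phi_k(e_{rs})Q^k_t\phi_k(e_{sr}) \]
would then form monotone arrays in finite dimensional \cstar-algebras. They converge to $1\otimes\tilde\mu_{st}$. Since $\|\tilde\mu(zx)\|=\|\mu(x)\|$, this contradicts Lemma~\ref{lma:obstruct}.

\smallskip
Let $\mathcal S$ be the \cstar-algebra of sequences in $D$ which converge to an element of $M_{2n}\otimes1$. Write $\pi_k$ for the coordinate maps and $\pi_\infty$ for the limit map.

\smallskip
(b) \textit{If $H\subseteq\mathcal S$ is finitely acting and $\pi_\infty(H)=E\otimes1$, then for large $k$ there are unital $*$-homomorphisms $\phi_k:M_{2n}\to D$ with $\phi_k(E)=\pi_k(H)$ and $\phi_k(x)\to x\otimes1$.}

Indeed, the kernel of $\pi_\infty$ on $C^*(H)$ has a unit. This is a sequence of projections tending to $0$, so it is eventually $0$. Thus for large $k$ the restriction of $\pi_k$ to $C^*(H)$ factors through $\pi_\infty$, and this defines $\phi_k$.

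\medskip
\textit{The algebra $\sA_1$.} Let $\sA_1$ consist of the sequences in $\mathcal S$ with all terms in $A(D,Q)$ and limit in $E\otimes1$. As $D$ is AF, it is the closed union of a tower of finite dimensional \cstar-algebras $G_j$, each containing $Q$ as a full partition. Applying $\Pi_Q$ shows that $A(D,Q)$ is the closed union of the $A(G_j,Q)$. For fixed $j,k$, the sequences
\[ (x_1,\dots,x_k,y,y,\dots),\qquad x_i\in A(G_j,Q),\quad y\in E\otimes1, \]
form a subalgebra of $\sA_1$ in $\tilde\sC_n$. These subalgebras approximate every finite set, so $\sA_1\in\AF(\tilde\sC_n)$.

Suppose $\sA_1$ is the closed union of a tower of finitely acting algebras $H_l$. We may assume that $\pi_\infty(H_1)=E\otimes1$. Take $\phi_k$ from (b), and fix a large $k$. The unital algebras $\pi_k(H_l)$ have dense union in $A(D,Q)$. By the holomorphic functional calculus, for large $l$ and each $t$ there is an idempotent $p\in\pi_k(H_l)$ with $\|p-Q_t\|<1$.

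If $t$ is even, then $Q_t^\perp pQ_t=0$. So $Q_tpQ_t$ and $Q_t^\perp pQ_t^\perp$ are idempotents, and they must equal $Q_t$ and $0$. Hence $Q_t$ is the range projection of $p$. If $t$ is odd, then $Q_t$ is likewise the range projection of $p^*$. Thus the finite dimensional algebra $C^*(\pi_k(H_l))$ contains $Q$, as well as $\phi_k(M_{2n})$. This contradicts (a).

\medskip
\textit{The algebra $\sA_2$.} Perturbing each row separately, choose arrays $\tilde\nu^k\to\tilde\mu$ lying in finite dimensional unital \cstar-subalgebras $C_k$ of $M_7(C)$. Put $Q^k_t=\sum_se_{ss}\otimes\tilde\nu^k_{st}$. Discarding finitely many terms and enlarging $C_k$, we may assume that $Q^k$ is full in $M_{2n}\otimes C_k$. Let $E_k=A(M_{2n}\otimes C_k,Q^k)$, and let $\sA_2$ consist of the sequences in $\mathcal S$ with $k$th term in $E_k$ and limit in $E\otimes1$.

For $y\in E\otimes1$ we have $\Pi_{Q^k}(y)\to y$. So $\pi_\infty(\sA_2)=E\otimes1$, and $C^*(\sA_2)$ contains every sequence in $\mathcal S$ with $k$th term in $M_{2n}\otimes C_k$. The sequences $(x_1,\dots,x_k,y,y,\dots)$, with $x_i\in E_i$ and $y\in E\otimes1$, form a subalgebra of $C^*(\sA_2)$ in $\tilde\sC_n$. Letting $k\to\infty$ shows that $\sA_2\in\AF(\tilde\sC_n)_\epsilon$.

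If $\sA_2\in\mathrm{AFA}$, then approximating lifts of a basis of $E\otimes1$ gives a finitely acting $H\subseteq\sA_2$ with $\pi_\infty(H)=E\otimes1$. The maps from (b) satisfy $\phi_k(E)\subseteq E_k$, and this contradicts (a).

\medskip
\textit{The algebra $\sA_3$.} Choose arrays $\nu^k\to\mu$ in finite dimensional unital \cstar-subalgebras of $M_6(C)$, and represent these subalgebras faithfully by matrices. Let $\rho^k$ be the direct sum of $\nu^k$ and one or more copies of $\iota$, with size a power of $2$. Start from a full partition in a matrix algebra $F_1$ whose size is also a power of $2$. Choosing the $\nu^k$ inductively, we may assume that $\df\nu^k\le2^{-k}/\dim F_k$. We obtain a winding approximate tower in the CAR algebra $B$, with $\epsilon_k\dim F_k\to0$. Let $\sA_3$ be its limit.

Take matrix units for $F_k$ adapted to $Q^k$. Each is a product of at most $2n$ matrix units from $A_k\cup A_k^*$. By (\ref{eq:tails}), the unit ball of $F_k$ is therefore within $O(\epsilon_k\dim F_k)$ of $C^*(\sA_3)$. So $C^*(\sA_3)=B$, and $\sA_3\in\AF(\sC_n)_\epsilon$.

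Consider the \cstar-seminorm on $\sO$ given on polynomials by $\|x\|_\rho=\limsup_k\sup_{l>k}\|\rho^{k,l}(x)\|$. The array $\rho^{k,l}$ is a direct sum of copies of $\iota$, of the $\nu^j$ with $k\le j<l$, and of products $\nu^{j_1}*\dots*\nu^{j_r}$ with $r\ge2$ and $k\le j_1<\dots<j_r<l$. All of these have defect at most $\epsilon_k$. So $\|x\|_\rho$ is the maximum of $|\iota(x)|$, $\|\mu(x)\|$ and a third \cstar-seminorm coming from the products. Apply Lemma~\ref{lma:approx}(1) to $\nu^{j_1}$, $\nu^{j_2}$ and the product of the remaining factors. This shows that the third seminorm of $w^2$ is at most $b^2$, so that of $z$ is $0$. Hence
\[ \|zx\|_\rho=\|\mu(x)\|\qquad(x\in\sO). \]

Suppose that $\sA_3\in\Lim(\sC_n)$. The tower is eventually unital, and so is given by monotone arrays $\sigma^k$. By Theorem~\ref{thm:compare} it is winding, so that theorem applies in both directions. Applied in one direction, it gives arrays $\sigma^{i,j}$, with $i\to\infty$, which approximately contain twists of arrays $\nu^k$, with $k\to\infty$. Applied in the other, it shows that twists $\tau^1,\tau^2,\dots$ of these $\sigma^{i,j}$ are approximately contained in arrays $\rho^{k,l}$, with $k\to\infty$. All the errors tend to $0$.

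Pass to a subsequence on which the twists are constant and the norms converge. We obtain a twisting automorphism $\gamma$ of $\sO$ with
\[ \|\mu(\gamma(x))\|\le\lim_m\|\tau^m(x)\|\le\|x\|_\rho\qquad(x\in\sO). \]
Replacing $x$ by $zx$ gives $\|\mu(\gamma(x))\|\le\lim_m\|\tau^m(zx)\|\le\|\mu(x)\|$. Since $\gamma$ has finite order, equality holds throughout. This contradicts Lemma~\ref{lma:obstruct}.
\end{proof}

The proof shows that $\tilde\sC_2$ is perturbationally stable, in the sense of \cite{Haw}. For $n\ge3$ the class $\tilde\sC_n$ is not stable, since by (a) the near inclusions of $E$ in $E_k$ cannot be corrected. Note also that $A(D,Q)$ is a rigid limit. Thus $\sA_1$ is the closed union of an increasing sequence of algebras of the kind classified in \cite{DP}. We do not know whether there is an example as in (1) which generates a simple \cstar-algebra.

The definitions of $A(F,Q)$ and of arrays, together with Lemma~\ref{lma:arrays}, apply unchanged to any finite connected poset.

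\begin{cor}\label{cor:trees}
Let $P'$ be a finite connected poset in which every point is minimal or maximal, and whose graph has no $4$-cycles. Let $\sE$ be the class of finite direct sums of digraph algebras with reduced digraph $P'$. If $H_1(P')=0$, then $\Lim(\sE)=\AF(\sE)=\AF(\sE)_\epsilon$. Otherwise the three classes are distinct.
\end{cor}

\begin{proof}
Suppose the graph is a tree. We claim that if $p,p'$ are partitions with $\|p_tp'_{t'}\|$ small for $t\not\preceq t'$, then conjugating $p'$ by a unitary near $1$ makes these products zero. Use induction on $|P'|$. Let $l$ be a leaf, with neighbour $m$; by symmetry, assume $l$ is maximal. After a small conjugation, $p_l\le p'_l$. Now apply the inductive hypothesis for $P'\setminus\{l\}$ in the corner $1-p_l$, with $p'_m$ replaced by $p'_m+p'_l-p_l$. The resulting unitary proves the claim.

Starting at a root of the tree and correcting each row against its parent, we obtain Lemma~\ref{lma:four} for $P'$. The argument for $n=2$ then applies.

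Otherwise, let $P$ be a shortest cycle, of length $2n\ge6$. It is a retract of $P'$, by the following standard argument. Delete the edge joining $2n-1$ to $0$, and let $d(x)$ be the distance from $0$ to $x$ in what remains. Let $r(x)=d(x)$ if $d(x)<2n$, and otherwise let $r(x)$ be whichever of $2n-2$, $2n-1$ has the parity of $d(x)$. Then $r:P'\to P$ preserves order and fixes $P$.

Let $i:P\to P'$ be the inclusion, and regard $r,i$ as rectangular scalar arrays. Construct $\sA_1$ and $\sA_2$ with $(r*\mu*i)\oplus\iota$ in place of $\tilde\mu$. The only change is in (a), where Lemma~\ref{lma:obstruct} is applied to the arrays $i*\tau^k*r$.
\end{proof}

\section{Invariants and Turbulence}

Let $n\ge3$, and again fix $0<b^2<a<b<1$. The group $\Gamma=SL_3(\bZ)$ is finitely generated, has property (T) \cite{BHV}, and has finite dimensional irreducible unitary representations of arbitrarily large dimension.

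For suitable $r$, the \cstar-algebra $C=M_r(C^*(\Gamma))$ is generated by one element $X$. Indeed, let $\operatorname{Re}X$ be diagonal, its entries being self-adjoint generators translated to have disjoint spectra, and let every entry of $\operatorname{Im}X$ be $1$. Choose irreducible representations $\pi_j$ of $C$, of finite dimensions $d_j$ with $d_{j+1}\ge2d_j$, and put
\[ \psi^j(\lambda)=\rho[\pi_j(X),\lambda]\qquad(0<\lambda\le1). \]
This is a monotone array in $M_{6d_j}$ with $w^2=\lambda$. We first show that these families are uniformly far apart. Write $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert--Schmidt and trace norms.

\begin{lma}\label{lma:separate}
There is $\kappa>0$ with the following property. Let $\psi$ and $\psi'$ be twists of $\psi^i(\lambda)$ and $\psi^j(\lambda')$, where $\lambda,\lambda'\in[a,b]$. If $T\ne0$ and $\|\psi_{st}T-T\psi'_{st}\|_2\le\kappa\|T\|_2$ for all $s,t$, then $i=j$.
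\end{lma}

\begin{proof}
Let $\Lambda$ be the group of signed permutation matrices in $M_{6r}$. Then $\Lambda\times\Gamma$ is a group of unitaries in $M_6(C)$ which has property (T) and is represented irreducibly by each $\pi_j$. Apply property (T) to its action on $M_{6d_j}$ by conjugation. We obtain $u_1,\dots,u_m$ in the group and $\theta>0$, independent of $j$, such that
\[ \max_q\|[\pi_j(u_q),Y]\|_2\le\theta\|Y\|_2\quad\text{implies}\quad\operatorname{dist}_2(Y,\bC1)\le\tfrac12\|Y\|_2. \]
Since $|\Tr Y|^2\le(\rank Y)\|Y\|_2^2$, a nonzero $Y$ of this kind has rank at least $\frac34\cdot6d_j$.

Apply Lemma~\ref{lma:family}(2) in $C([a,b],C)$, with $h$ the coordinate function. Each $u_q$ is within $\theta/4$ of a fixed polynomial in the entries of $\rho[X,\lambda]$, uniformly for $\lambda\in[a,b]$. So there is $\theta'>0$, independent of $j$ and $\lambda'$, such that the rank bound holds whenever $Y\neq0$ and $\|[\psi'_{st},Y]\|_2\le\theta'\|Y\|_2$ for all $s,t$. Twisting does not affect this, since it only permutes the entries.

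Let $\kappa=\theta'^2$. Put $U=2\psi_{st}-1$ and $U'=2\psi'_{st}-1$, so that $\|UTU'-T\|_2\le2\kappa\|T\|_2$. The Powers--St\o rmer inequality, $\|x-y\|_2^2\le\|x^2-y^2\|_1$ for $x,y\ge0$, gives
\[ \bigl\|U'|T|U'-|T|\bigr\|_2^2\le\|(UTU')^*(UTU')-T^*T\|_1\le4\kappa\|T\|_2^2. \]
Thus the rank bound applies to $|T|$, and similarly to $|T^*|$. Hence
\[ 6\min(d_i,d_j)\ge\rank T\ge\tfrac34\cdot6\max(d_i,d_j), \]
which forces $i=j$.
\end{proof}

For $\lambda=(\lambda_k)\in[a,1]^\bN$, let $\rho^k(\lambda)$ be the direct sum of $\psi^k(\lambda_k)$ and $N_k\ge1$ copies of $\iota$, where $6d_k+N_k$ is a fixed power of $2$. Start from a fixed cycle algebra whose size is a power of $2$. These arrays define a winding tower of $2n$-cycle algebras $A_k(\lambda)=A(F_k,Q^k(\lambda))$. Let $\sA_0(\lambda)$ be its union and $\sA(\lambda)$ the closure. Each $\sA(\lambda)$ generates the same CAR algebra $B$. The constant sequence $1$ gives a rigid tower.

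\begin{thm}\label{thm:turb}
Let $n\ge3$ and $\epsilon>0$. If $a$ is close enough to $1$, the following hold for all $\lambda,\lambda'\in[a,b]^\bN$.
\begin{enumerate}
\item The tower $(A_k(\lambda))$ has the same block sizes, and the same maps on $K_0$ and $H_1$, as the rigid tower $(A_k(1))$. Each of its inclusions is within $\epsilon$ of a rigid embedding.
\item If $\sum_k|\lambda_k-\lambda'_k|<\infty$, then $\sA(\lambda)$ and $\sA(\lambda')$ are conjugate by a unitary of $B$.
\item If $\sA(\lambda)$ and $\sA(\lambda')$ are isomorphic, then $\lambda_k-\lambda'_k\to0$.
\item $\sA_0(\lambda)$ and $\sA_0(\lambda')$ are isomorphic if and only if $\lambda_k=\lambda'_k$ for all large $k$.
\item The algebras $\sA(\lambda)$ are not classifiable by countable structures. That is, there is no Borel map $\Theta$ from $[a,b]^\bN$ to the countable structures of a countable language such that $\Theta(\lambda)\cong\Theta(\lambda')$ exactly when $\sA(\lambda)\cong\sA(\lambda')$.
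\end{enumerate}
\end{thm}

\begin{proof}
Suppose that, for each $s$, a unitary $v_s\in M_6(C)$ conjugates row $s$ of $\rho[X,\lambda_k]$ to row $s$ of $\rho[X,\lambda'_k]$. Then the unitary
\[ V_k=\sum_sQ^k_s(\lambda)\otimes(\pi_k(v_s)\oplus1)\in F_{k+1} \]
conjugates $Q^{k+1}(\lambda)$ to $Q^k(\lambda)*\rho^k(\lambda')$, and $\|V_k-1\|\le\max_s\|v_s-1\|$.

(1) The ranks of the entries and the trace of $w$ are integers depending continuously on $\lambda_k\in[a,1]$, so they are constant. Take $\lambda'_k=1$ above. If $a$ is close to $1$, we can arrange that $\|V_k-1\|<\epsilon/2$. Then $x\mapsto V_k^*(x\otimes1)V_k$ is a rigid embedding of $A_k(\lambda)$ in $A_{k+1}(\lambda)$, within $\epsilon$ of the inclusion.

(2) Since $\rho[X,\cdot\,]$ is smooth on $[a,b]$, we can arrange that $\|V_k-1\|\le K|\lambda_k-\lambda'_k|$, with $K$ independent of $k$. The unitary $U_k=V_1\cdots V_{k-1}\in F_k$ conjugates $Q^k(\lambda)$ to $Q^k(\lambda')$, and hence $A_k(\lambda)$ to $A_k(\lambda')$. The $U_k$ converge in norm to a unitary $U$, and $U\sA(\lambda)U^*=\sA(\lambda')$.

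(3) Let $\delta>0$. Apply Theorem~\ref{thm:compare} to the single array $\rho^j(\lambda')$, and restrict the isometry to its first summand. For all large $j$ we obtain a twist $\psi'$ of $\psi^j(\lambda'_j)$, indices $k<l$ and an isometry $T$ with
\[ \sum_{s,t}\|\rho^{k,l}_{st}(\lambda)T-T\psi'_{st}\|_2^2\le\delta^2\|T\|_2^2. \]
The array $\rho^{k,l}(\lambda)$ is a direct sum of copies of $\iota$, of arrays $\psi^i(\lambda_i)$, and of products of two or more of the latter. By Lemma~\ref{lma:wind}(2), $w^2$ is a scalar on each summand. In the three cases this scalar is $1$, is $\lambda_i$, or is at most $b^2$.

Both sides of the inequality are additive over the summands. So for one summand $\psi$ there is $T_0\ne0$ with $\|\psi_{st}T_0-T_0\psi'_{st}\|_2\le\delta\|T_0\|_2$ for all $s,t$. As $w^2$ is a fixed polynomial in the entries, the scalar $w(\psi)^2$ is within $O(\delta)$ of $\lambda'_j\in[a,b]$. For small $\delta$ this forces $\psi=\psi^i(\lambda_i)$ for some $i$, and Lemma~\ref{lma:separate} gives $i=j$. Hence $|\lambda_j-\lambda'_j|=O(\delta)$ for all large $j$.

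(4) If the sequences agree eventually, the unitaries $U_k$ in (2) are eventually constant and give the isomorphism. Conversely, identify the two algebras by an isomorphism. For each large $j$ there is $l$ with
\[ A_1(\lambda)\subseteq A_j(\lambda')\subseteq A_{j+1}(\lambda')\subseteq A_l(\lambda). \]
So (\ref{eq:factor}) is an equality of monotone arrays, and $\|w(\alpha)\|=\|w(\beta)\|=1$. By Lemma~\ref{lma:wind}(3), $T$ can be chosen to intertwine exactly. The argument for (3), with $\delta=0$, gives $\lambda_j=\lambda'_j$.

(5) We use the following consequence of the turbulence of the translation action of $\ell^1$ on $\bR^\bN$ \cite[Chapter 3]{Hjo}. If a Borel map from $\bR^\bN$ to countable structures is constant up to isomorphism on each coset of $\ell^1$, then it is constant up to isomorphism on a comeagre set.

Suppose $\Theta$ exists. For $x\in\bR^\bN$ put $\lambda(x)_k=a+(b-a)\sin^2x_k$. By (2), the result just quoted applies to $x\mapsto\Theta(\lambda(x))$. By (3), there is then $\lambda'$ such that $\lambda(x)_k-\lambda'_k\to0$ for a comeagre set of $x$. But the set of $x$ for which $|\lambda(x)_k-\lambda'_k|>(b-a)/3$ infinitely often is a dense $G_\delta$. This is a contradiction.
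\end{proof}

For an illustration, take $\lambda_k=a$ for all $k$. If $\lambda'_k=a+2^{-k}(b-a)$, the operator algebras are isomorphic but the locally finite algebras are not, a phenomenon observed for $T_3$ in \cite[Example 3.6]{Pafa}. If $\lambda'_k=b$, the two towers have identical $K_0$ and $H_1$ data but the operator algebras are not isomorphic. Thus the equivalences in the main theorem of \cite{DP} do not survive arbitrarily small uniform perturbations of the inclusions.

\end{document}
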